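# Doubly exponentially many primitive formally dual pairs, and pairs with any ratio of sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Pott constructed $m+1$ inequivalent primitive formally dual pairs in $\mathbb Z_2\times\mathbb Z_4^{2m}$, each consisting of two sets of unequal sizes. We construct $2^{(m-O(1))2^m}$ inequivalent such pairs, none of which is a product. The true number is therefore doubly exponential in $m$. A second construction gives primitive pairs of unequal sizes in elementary abelian $p$-groups for every prime $p$, again in doubly exponential numbers. It shows that every positive rational number is the ratio of the sizes in a primitive pair, and that neither size is bounded by a polynomial in the other.

## 1. Introduction

Let $G$ be a finite abelian group, written additively. Let $G^*$ be its character group, with pairing $\langle x,y\rangle\in\mathbb C$. For a nonempty set $S\subseteq G$ put
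$$\nu_S(x)=\#\{(s,s')\in S^2:s-s'=x\},\qquad \widehat S(y)=\sum_{s\in S}\langle s,y\rangle ,$$
and use the same notation for subsets of $G^*$. Sets $S\subseteq G$ and $T\subseteq G^*$ form a *formally dual pair* if
$$\frac{|\widehat T(x)|^2}{|T|^2}=\frac{\nu_S(x)}{|S|}\qquad\text{for all }x\in G. \tag{1}$$
This condition is symmetric in $S$ and $T$, and it implies $|S||T|=|G|$ [2, Theorem 2.8 and Remark 2.10]. It is the combinatorial form of a duality between periodic point configurations found by Cohn, Kumar and Schürmann [1].

The pair is *primitive* if neither set lies in a coset of a proper subgroup or is a union of cosets of a nontrivial subgroup. We say *primitive pair* for short.

Identify $G^*$ with $G$ by any isomorphism. Two sets are *equivalent* if an automorphism followed by a translation maps one to the other. Following [4], two pairs are *equivalent* if some set of the first is equivalent to some set of the second.

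### Previous results

Primitive pairs with $|S|=|T|$ include $\{0,1\}\subset\mathbb Z_4$ and the parabola in $\mathbb Z_p^2$ for odd $p$ [2]. Families from relative difference sets, Galois rings and skew Hadamard difference sets appear in [3]. See [6] for formally self-dual sets and [7] for computations in groups of order 64.

The following is known for unequal sizes.

* Li, Pott and Schüler [3, Example 3.22] found a primitive pair of sizes $4$ and $8$ in $\mathbb Z_2\times\mathbb Z_4^2$. Cohen, Cohn and Viazovska [8] recently used it to construct a formal dual of Vardy's 20-dimensional sphere packing.
* Li and Pott [4, Theorem 6.7] constructed $m+1$ pairwise inequivalent primitive pairs in $\mathbb Z_2\times\mathbb Z_4^{2m}$ for $m\ge2$, all with $|T|=2|S|$. One of these families is rederived in [5].
* Products of primitive pairs are primitive pairs [4, Proposition 2.7].

To my knowledge, every previously known primitive pair with $|S|<|T|$ arises in one of these ways. In all of them $|T|/|S|$ is a power of $2$, the group has an element of order $4$, and $|T|\le|S|^{3/2}$.

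### New results

Let $\mathcal N(m)$ be the largest number of pairwise inequivalent primitive pairs in $\mathbb Z_2\times\mathbb Z_4^{2m}$. The order of this group is not a square, so all its pairs have unequal sizes.

**Theorem A.** *For $m\ge2$, the group $\mathbb Z_2\times\mathbb Z_4^{2m}$ contains at least*
$$L(m)=\left\lceil \frac{\big((2^{m-1}-1)!\big)^2}{2^{\,8m^2+10m+5}}\right\rceil$$
*pairwise inequivalent primitive pairs with $|S|=4^m$ and $|T|=2\cdot4^m$. None of them is equivalent to one of the $m+1$ pairs of Li and Pott, or to a product of pairs in two nontrivial groups. Hence $\mathcal N(m)\ge m+1+L(m)$. Moreover,*
$$(m-1-\log_2e)\,2^m-O(m^2)\ \le\ \log_2\mathcal N(m)\ \le\ (4m+1)\,4^m .$$

For example, $\mathcal N(7)>10^{33}$, whereas the bound in [4] is $8$.

**Theorem B.** *Let $q$ be $2$ or an odd prime power. Let $r,s,t$ be positive integers with*
$$2r\le s\le t\le \tfrac12r(r+3)\quad\text{if $q$ is odd},\qquad 4r\le s\le t\le r(r+2)\quad\text{if }q=2 .$$
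*Then $\mathbb Z_q^{s+t}$ contains a primitive pair with $|S|=q^s$ and $|T|=q^t$.*

For example, there are primitive pairs of sizes $3^4,3^5$ in $\mathbb Z_3^9$ and of sizes $2^{12},2^{13}$ in $\mathbb Z_2^{25}$.

**Corollary C.**

1. *Every positive rational number equals $|T|/|S|$ for some primitive pair.*
2. *For $q$ as above, $\mathbb Z_q^N$ contains a primitive pair of sizes $q^s,q^{N-s}$ whenever $\min(s,N-s)\ge4\sqrt N$. In particular, there is no constant $C$ such that $|T|\le|S|^C$ for all primitive pairs.*

**Theorem D.** *Fix a prime $p$ and an integer $j\ge1$. There is $c>0$ such that, for all sufficiently large $N\equiv j\pmod 2$, the group $\mathbb Z_p^N$ contains at least $\exp(cNp^{N/4})$ pairwise inequivalent primitive pairs with $|T|=p^j|S|$.*

Theorem A comes from an operation that enlarges a pair using two bent functions (Sections 3 and 4). Theorem B comes from two different spaces of quadratic forms whose polar forms have the same common zeros (Sections 5 and 6).

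## 2. Preliminaries

Call $x\ne0$ a *period* of $S$ if $S+x=S$, that is, if $\nu_S(x)=|S|$.

**Lemma 1.** *A formally dual pair is primitive if and only if neither set has a period.*

*Proof.* A set is a union of cosets of a nontrivial subgroup exactly when it has a period. The set $T$ lies in a coset of a proper subgroup exactly when $|\widehat T(x)|=|T|$ for some $x\neq0$. By (1), this says that $S$ has a period. The same holds with $S$ and $T$ exchanged. ∎

Both sides of (1) are multiplicative under Cartesian products. With Lemma 1, this shows that products of primitive pairs are primitive pairs.

**Lemma 2.** *Consider formally dual pairs in $G$ whose first set is smaller than the second.*

*(a) If $(S,T)$ and $(S',T')$ are equivalent, then $\nu_S$ and $\nu_{S'}$ agree up to an automorphism, and so do $\nu_T$ and $\nu_{T'}$.*

*(b) Suppose that $G$ is generated by $d$ elements. A family of $M$ pairs, with distinct first sets and distinct second sets, contains at least $M/(2|G|^{d+1})$ pairwise inequivalent pairs.*

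*Proof.* First sets have size less than $\sqrt{|G|}$, and second sets have size greater than $\sqrt{|G|}$. So an equivalence matches $S$ with $S'$ or $T$ with $T'$. This gives (a) for the matched sets. Formal duality then gives (a) for the other two sets, using the inverse adjoint automorphism.

A set is equivalent to at most $|G||\mathrm{Aut}\,G|\le|G|^{d+1}$ sets. So each member of the family in (b) is equivalent to at most $2|G|^{d+1}$ members, itself included. Now choose members greedily. ∎

## 3. Inflating a pair by bent functions

Let $C$ be an abelian group of order $n$. Call $c:C\to\mathbb Z_2$ *real bent* if there is a function $c^*:C^*\to\mathbb Z_2$ with
$$\sum_{a\in C}(-1)^{c(a)}\langle a,\alpha\rangle=\sqrt n\,(-1)^{c^*(\alpha)}\qquad(\alpha\in C^*). \tag{2}$$
These are the indicator functions of reversible Hadamard difference sets. Fourier inversion and complex conjugation give
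$$\sum_{\alpha\in C^*}(-1)^{c^*(\alpha)}\langle a,\alpha\rangle=\sqrt n\,(-1)^{c(a)},\qquad c(-a)=c(a). \tag{3}$$
So $c^*$ is also real bent, and it determines $c$.

The transform in (2) has constant modulus, so the autocorrelation of $(-1)^c$ vanishes away from $0$. Thus, for $a\ne0$, the function $z\mapsto c(z+a)+c(z)$ takes each value $n/2$ times.

Let $(S,T)$ be a primitive pair in $G$. Let $u\in G$ and $v\in G^*$ have order $2$, with $\langle u,v\rangle=1$. Call $x\in G$ *even* if $\langle x,v\rangle=1$, and call $y\in G^*$ *even* if $\langle u,y\rangle=1$. All other elements are *odd*. Note that $u$ and $v$ are even.

Write $S_0,T_0$ for the even parts of $S,T$, and $S_1,T_1$ for the odd parts. All four are nonempty, by primitivity. Call $(u,v)$ *admissible* if
$$\frac{|\widehat{T_j}(x)|^2}{|T|^2}=\frac{\nu_{S_j}(x)+\nu_{S_j}(x+u)}{2|S|}\qquad\text{for $j=0,1$ and all even }x\in G. \tag{4}$$

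**Proposition 3.** *Let $(u,v)$ be admissible, and let $c_0,c_1$ be real bent functions on $C$. Then*
$$\begin{aligned}
\widetilde S&=\{(s+c_0(a)u,\ a,\ 0):s\in S_0,\ a\in C\}\ \cup\ \{(s+c_1(b)u,\ 0,\ b):s\in S_1,\ b\in C\},\\
\widetilde T&=\{(t+c_1^*(\beta)v,\ 0,\ \beta):t\in T_0,\ \beta\in C^*\}\ \cup\ \{(t+c_0^*(\alpha)v,\ \alpha,\ 0):t\in T_1,\ \alpha\in C^*\}
\end{aligned}$$
*form a primitive pair in $G\times C\times C$, of sizes $n|S|$ and $n|T|$.*

*If moreover $S_j+u\ne S_j$ and $T_j+v\ne T_j$ for $j=0,1$, then each of $\widetilde S$ and $\widetilde T$ determines $(c_0,c_1)$.*

*Proof.* The two parts of each set are distinguished by the parity of the first coordinate. This gives the sizes.

*Differences.* We claim that
$$\nu_{\widetilde S}(x,a,b)=\begin{cases}
\nu_S\big(x+(c_0(a)+c_1(b))u\big)&x\text{ odd},\\
n\,\nu_S(x)&x\text{ even},\ a=b=0,\\
\frac n2\big(\nu_{S_0}(x)+\nu_{S_0}(x+u)\big)&x\text{ even},\ a\ne0,\ b=0,\\
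\frac n2\big(\nu_{S_1}(x)+\nu_{S_1}(x+u)\big)&x\text{ even},\ a=0,\ b\neq0,\\
0&x\text{ even},\ a\ne0,\ b\ne0 .
\end{cases}\tag{5}$$

If $x$ is odd, the two points lie in different parts. A difference of such points with last coordinates $(a,b)$ has first coordinate
$$s_0-s_1+(c_0(a)+c_1(-b))u\qquad\text{or}\qquad s_1-s_0+(c_0(-a)+c_1(b))u,$$
where $s_j\in S_j$. Since $c_0(-a)=c_0(a)$ and $c_1(-b)=c_1(b)$, the first line of (5) follows.

If $x$ is even, the two points lie in the same part. The differences within the first part are
$$\big(s-s'+(c_0(z+a)+c_0(z))u,\ a,\ 0\big),\qquad s,s'\in S_0,\quad z,a\in C.$$
The coefficient of $u$ is zero if $a=0$. If $a\ne0$, it takes each value for $n/2$ choices of $z$. The second part is treated in the same way. Since $\nu_S=\nu_{S_0}+\nu_{S_1}$ on even elements, (5) follows.

*Character sums.* The character sum of $\widetilde T$ at $(x,a,b)$ is
$$\Sigma=\widehat{T_0}(x)\sum_\beta\langle x,v\rangle^{c_1^*(\beta)}\langle b,\beta\rangle+\widehat{T_1}(x)\sum_\alpha\langle x,v\rangle^{c_0^*(\alpha)}\langle a,\alpha\rangle .$$
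We must show that $|\Sigma|^2/(n|T|)^2=\nu_{\widetilde S}(x,a,b)/(n|S|)$.

Let $x$ be odd. By (3) and the identity $\widehat T(x+u)=\widehat{T_0}(x)-\widehat{T_1}(x)$,
$$\Sigma=\sqrt n\Big((-1)^{c_1(b)}\widehat{T_0}(x)+(-1)^{c_0(a)}\widehat{T_1}(x)\Big)=\pm\sqrt n\;\widehat T\big(x+(c_0(a)+c_1(b))u\big).$$
The required identity now follows from (1) and the first line of (5).

Let $x$ be even. In the last four cases of (5), $\Sigma$ equals $n\widehat T(x)$, $n\widehat{T_0}(x)$, $n\widehat{T_1}(x)$ and $0$, respectively. The identity follows from (1) in the first of these cases and from (4) in the next two. It is trivial in the last.

*Primitivity.* The set $S$ has no period, and $|S_j|<|S|$. So (5) gives $\nu_{\widetilde S}<n|S|$ away from $0$.

The proof of (5) did not use (4). Hence the same formula holds for $\widetilde T$, with $T,v,c_1^*,c_0^*$ in place of $S,u,c_0,c_1$ and with the last two coordinates exchanged. So $\widetilde T$ has no period either, and Lemma 1 applies.

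*Recovering the functions.* The even $x$ with $(x,a,0)\in\widetilde S$ form the set $S_0+c_0(a)u$. If $S_0+u\ne S_0$, this set determines $c_0(a)$. In the same way $\widetilde S$ determines $c_1$, and $\widetilde T$ determines $c_0^*$ and $c_1^*$. ∎

## 4. Proof of Theorem A

### 4.1 Many real bent functions on $\mathbb Z_4^k$

We use the Maiorana–McFarland construction [9], with a restriction that makes the Fourier transform real.

**Lemma 4.** *For $k\ge1$ there are at least $\frac12(2^k-1)!$ real bent functions on $\mathbb Z_4^k$.*

*Proof.* Write each element of $\mathbb Z_4^k$ uniquely as $x+2y$ with $x,y\in\{0,1\}^k$. Let $g:\mathbb Z_2^k\to\mathbb Z_2$ be arbitrary. Let $\pi$ be a permutation of $\mathbb Z_2^k$ with $\pi(x)\cdot x=0$ for all $x$. Put
$$c(x+2y)=\pi(x)\cdot y+g(x).$$
Distinct pairs $(\pi,g)$ give distinct functions. For $\alpha\in\mathbb Z_4^k$, summing first over $y$ gives
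$$\sum_{x,y}(-1)^{c(x+2y)}\,i^{\alpha\cdot(x+2y)}=2^k(-1)^{g(\xi)}\,i^{\alpha\cdot \xi},\qquad \xi=\pi^{-1}(\alpha\bmod2).$$
Here $\alpha\cdot\xi\equiv\pi(\xi)\cdot\xi\equiv0\pmod 2$. So the sum is $\pm2^k$, and $c$ is real bent.

For $k=1$, take $\pi(x)=x+1$. For $k\ge2$, put $M=2^k-1$ and require $\pi(0)=0$. The number of choices of $\pi$ is then the permanent of the $M\times M$ zero-one matrix that records orthogonality of nonzero vectors in $\mathbb Z_2^k$. Each row and column of this matrix has $(M-1)/2$ ones.

The Egorychev–Falikman theorem [10, 11] states that a doubly stochastic $M\times M$ matrix has permanent at least $M!/M^M$. So the number of choices of $\pi$ is at least
$$M!\,2^{-M}(1-1/M)^M\ \ge\ M!\,2^{-M-2}.$$
There are $2^{M+1}$ choices of $g$, which gives the bound. ∎

### 4.2 An admissible starting pair

Let $G=\mathbb Z_2\times\mathbb Z_4^2$, with $\langle x,y\rangle=(-1)^{x_0y_0}i^{x_1y_1+x_2y_2}$. The pair of [3, Example 3.22], in the form given in [4, Example 4.1], is $S=S_0\cup S_1$, $T=T_0\cup T_1$, where
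$$S_0=\{(0,0,0),(0,0,1)\},\qquad S_1=\{(0,1,0),(1,1,1)\},$$
$$T_0=\{0\}\times\{0,1\}^2,\qquad T_1=\{1\}\times\{0,3\}^2 .$$

We recall why it is a primitive pair. Put $w=(1+i^{x_1})(1+i^{x_2})$. Then $\widehat{T_0}(x)=w$ and $\widehat{T_1}(x)=(-1)^{x_0}\overline w$. So $|\widehat T|^2$ equals $64$ at $0$, equals $16$ at the twelve points
$$\pm(0,0,1),\ \pm(1,0,1),\ \pm(0,1,0),\ \pm(1,1,0),\ \pm(0,1,3),\ \pm(1,1,1),$$
and vanishes elsewhere. These twelve points are the nonzero differences of $S$, each occurring once. This proves (1) and shows that $S$ has no period. The twelve points generate $G$, so $T$ has no period either.

Take $u=(1,0,0)$ and $v=(0,2,0)$. Then $\langle u,v\rangle=1$, and the even and odd parts are the sets $S_j,T_j$ displayed above. An element $x$ is even when $x_1\in\{0,2\}$.

For even $x$ and $j=0,1$, both sides of (4) equal $1/4$ if $(x_1,x_2)=(0,0)$. Both equal $1/8$ if $(x_1,x_2)=(0,\pm1)$, and both vanish otherwise. So $(u,v)$ is admissible. Clearly $S_j+u\ne S_j$ and $T_j+v\ne T_j$.

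### 4.3 Counting

Apply Proposition 3 with $C=\mathbb Z_4^{m-1}$, so that $n=4^{m-1}$. By Lemma 4, we obtain at least $\frac14\big((2^{m-1}-1)!\big)^2$ primitive pairs in $\mathbb Z_2\times\mathbb Z_4^{2m}$, of sizes $4^m$ and $2\cdot 4^m$. Their first sets are distinct, and so are their second sets.

Lemma 2(b), with $d=2m+1$, divides this count by $2^{(4m+1)(2m+2)+1}$. This leaves at least $L(m)$ pairwise inequivalent pairs. Stirling's formula gives the stated lower bound on $\log_2\mathcal N(m)$.

For the upper bound, note that the two sizes in any pair have product $2^{4m+1}$. So the smaller set has at most $4^m$ elements. There are at most $(2^{4m+1})^{4^m}$ nonempty sets of at most that size, and inequivalent pairs have different smaller sets.

### 4.4 The pairs are not products

Suppose that $(S'\times S'',T'\times T'')$ is a primitive pair in $G'\times G''$, where both groups are nontrivial. Then $S'-S'$ generates $G'$ and $S''-S''$ generates $G''$. In particular $|S'|,|S''|\ge2$.

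Every element of $(S'-S')\times\{0\}$ or $\{0\}\times(S''-S'')$ therefore occurs at least twice as a difference of $S'\times S''$. So the elements with $\nu_{S'\times S''}\ge2$ generate the whole group.

For our pairs, (5) gives $\nu_{\widetilde S}(x,a,b)\le1$ whenever $x$ is odd. So the elements with $\nu_{\widetilde S}\ge2$ lie in a subgroup of index $2$. By Lemma 2(a), our pairs are not equivalent to products.

### 4.5 The pairs differ from those of Li and Pott

By Lemma 2(a), the size of the difference set of the larger set is an invariant. For the starting pair:

* The odd part of $T-T$ is $\{1\}\times(\{0,1,2\}^2\cup\{0,3,2\}^2)$, which has $14$ elements.
* The even part of $T-T$ has $9$ elements.
* Each set $(T_j-T_j)+\{0,v\}$ has $12$ elements.

The analogue of (5) for $\widetilde T$ therefore gives
$$|\widetilde T-\widetilde T|=14n^2+9+24(n-1),\qquad n=4^{m-1}.$$
By [4, Theorem 6.5], the corresponding numbers for the pairs of Li and Pott are
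$$9^a13^b+(2\cdot9^a-4^a)10^b,\qquad a,b\ge0,\quad a+b=m.$$

For $m=2$ these are $269$, $257$ and $227$, while ours is $305$. For $m\ge3$ they are at most
$$\max\{13^m+10^m,\ 9\cdot13^{m-1}+18\cdot10^{m-1}\}<14\cdot16^{m-1}.$$
This inequality reads $3321<3584$ for $m=3$, and it follows for larger $m$ by induction. The proof of Theorem A is complete. ∎

## 5. Pairs from two spaces of quadratic forms

Graphs of functions have been used as formally dual sets in [2, 3, 6]. Here the domain and the range may have different sizes.

Let $R=\mathbb Z_q$ and $\psi(a)=e^{2\pi ia/q}$. Free $R$-modules will have finite rank. For such a module $V$, we identify the dual module $V^*$ with the character group by means of $\psi$. The symbol $\mathbb E$ denotes a uniform average. For a map $F:V\to W$ between free modules, put
$$A_F(h,\omega)=\mathbb E_{z\in V}\,\psi\big(\omega(F(z+h)-F(z))\big)\qquad(h\in V,\ \omega\in W^*).$$

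**Lemma 5.** *Let $F:V\to W$ and $F':W^*\to V^*$ satisfy $A_{F'}(\omega,h)=\overline{A_F(h,\omega)}$ for all $h$ and $\omega$. Then*
$$S=\{(z,F(z)):z\in V\}\subseteq V\times W,\qquad T=\{(F'(\omega),\omega):\omega\in W^*\}\subseteq V^*\times W^*$$
*form a formally dual pair.*

*Proof.* Expanding the square gives
$$|\widehat T(h,w)|^2/|T|^2=\mathbb E_\omega\, A_{F'}(\omega,h)\,\psi(\omega(w)).$$
On the other hand, $\nu_S(h,w)/|S|$ is the proportion of $z\in V$ with $F(z+h)-F(z)=w$. By orthogonality of characters, this proportion equals $\mathbb E_\omega\,\overline{A_F(h,\omega)}\,\psi(\omega(w))$. ∎

Let $E$ be a free $R$-module. A *quadratic form* on $E$ is a function $\sigma(x)=b(x,x)$ with $b:E\times E\to R$ bilinear. Its polar form
$$B_\sigma(x,y)=\sigma(x+y)-\sigma(x)-\sigma(y)$$
is symmetric and bilinear. For a module $\mathcal P$ of quadratic forms, define the symmetric relation
$$Z(\mathcal P)=\{(h,k)\in E^2: B_\sigma(h,k)=0\text{ for all }\sigma\in\mathcal P\}.$$

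**Proposition 6.** *Let $\mathcal P,\mathcal Q$ be free modules of quadratic forms on $E$, and let $g:E\to E^*$ be a map. Assume the following.*

* **(Q1)** *$Z(\mathcal P)=Z(\mathcal Q)$. Call this set $Z$.*
* **(Q2)** *If $(h,k)\in Z$, $\sigma\in\mathcal P$, $\rho\in\mathcal Q$ and $B_\sigma(\cdot,k)+B_\rho(\cdot,h)=0$, then $\sigma(k)+\rho(h)=0$.*
* **(Q3)** *$(g(x+h)-g(x))(k)=0$ for all $x\in E$ and $(h,k)\in Z$.*
* **(Q4)** *For each $h\ne0$ there is $k$ with $(h,k)\notin Z$. Every nonzero form in $\mathcal P\cup\mathcal Q$ has a nonzero polar form.*

*Write $\mathrm{ev}_x$ for evaluation of forms at $x$, and define*
$$F:E\times\mathcal P\to E^*\times\mathcal Q^*,\qquad F(x,\sigma)=\big(B_\sigma(x,\cdot)+g(x),\ \mathrm{ev}_x\big),$$
$$F':E\times\mathcal Q\to E^*\times\mathcal P^*,\qquad F'(y,\rho)=\big(B_\rho(y,\cdot)+g(y),\ \mathrm{ev}_y\big).$$
*Then the sets $S,T$ of Lemma 5 form a primitive pair, of sizes $|E||\mathcal P|$ and $|E||\mathcal Q|$. Each of the two sets determines $g$.*

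*Proof.* Pairing $F(x,\tau)$ with $(k,\rho)\in E\times\mathcal Q$ gives $B_\tau(x,k)+g(x)(k)+\rho(x)$. When $(x,\tau)$ is replaced by $(x+h,\tau+\sigma)$, this expression increases by
$$B_\tau(h,k)+B_\sigma(h,k)+(g(x+h)-g(x))(k)+B_\sigma(x,k)+B_\rho(x,h)+\rho(h).$$
Apply $\psi$ and average over $\tau\in\mathcal P$. The result is zero unless $(h,k)\in Z$.

If $(h,k)\in Z$, the first three terms vanish, the third by (Q3). The average over $x$ is then zero unless $B_\sigma(\cdot,k)+B_\rho(\cdot,h)=0$. Thus
$$A_F\big((h,\sigma),(k,\rho)\big)=\begin{cases}\psi(\rho(h))&\text{if }(h,k)\in Z\text{ and }B_\sigma(\cdot,k)+B_\rho(\cdot,h)=0,\\0&\text{otherwise.}\end{cases}$$

Now exchange $\mathcal P$ and $\mathcal Q$. By (Q1) and the symmetry of $Z$, the value $A_{F'}((k,\rho),(h,\sigma))$ is $\psi(\sigma(k))$ under the same two conditions, and zero otherwise. By (Q2) the two values are complex conjugates, so Lemma 5 applies.

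A period of $S$ would give $(h,\sigma)\ne0$ such that $F(x+h,\tau+\sigma)-F(x,\tau)$ is independent of $(x,\tau)$. The second component shows that $B_\rho(x,h)=0$ for all $x\in E$ and $\rho\in\mathcal Q$. So $h=0$ by (Q4). The first component is then $B_\sigma(x,\cdot)$, so $B_\sigma=0$ and hence $\sigma=0$. This is a contradiction.

The same argument applies to $T$, so the pair is primitive by Lemma 1. Finally, $g(x)$ is the first component of both $F(x,0)$ and $F'(x,0)$. ∎

## 6. Proof of Theorem B and Corollary C

In each case we find a small module $\mathcal P_0$ inside a large module $\mathcal A$ with $Z(\mathcal P_0)=Z(\mathcal A)$. Any two modules between them then satisfy (Q1).

### 6.1 Odd $q=p^\ell$

Let $E=R[X]/(f)$, where $f$ is monic of degree $r$ and irreducible modulo $p$. This ring is a free $R$-module of rank $r$. The quotient $E/pE$ is a field, and every element of $E$ is a power of $p$ times a unit.

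Let $\mathcal A$ be the module of all quadratic forms on $E$. It is free of rank $r(r+1)/2$. Put
$$\mathcal P_0=\{x\mapsto\lambda(x^2):\lambda\in E^*\}.$$
The polar form of $\lambda(x^2)$ is $2\lambda(hk)$. Hence $\mathcal P_0\cong E^*$ is free of rank $r$, and
$$Z(\mathcal P_0)=\{(h,k):hk=0\}.$$
If $hk=0$, then $h\in p^aE$ and $k\in p^bE$ with $a+b\ge\ell$. In that case every bilinear form vanishes at $(h,k)$. So $Z(\mathcal A)=Z(\mathcal P_0)$.

A free submodule of a free $\mathbb Z_q$-module has a free complement. We can therefore choose free modules $\mathcal P$ and $\mathcal Q$ between $\mathcal P_0$ and $\mathcal A$, of ranks $s-r$ and $t-r$. They satisfy (Q1). We check the other conditions.

**(Q2).** Evaluate $B_\sigma(\cdot,k)+B_\rho(\cdot,h)=0$ at $h$. Since $B_\sigma(h,k)=0$, we get $2\rho(h)=0$, so $\rho(h)=0$. Evaluating at $k$ gives $\sigma(k)=0$.

**(Q3).** Let $g:E\to p^{\ell-1}E^*$ be any map that is constant on cosets of $pE$. If $hk=0$, then $h\in pE$ or $k\in pE$. In both cases $(g(x+h)-g(x))(k)=0$.

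**(Q4).** Take $k=1$, and note that $B_\sigma(x,x)=2\sigma(x)$.

Proposition 6 now gives primitive pairs of sizes $q^s,q^t$ in $\mathbb Z_q^{s+t}$. There are $p^{rp^r}$ choices of $g$, and they give distinct first sets and distinct second sets.

**Example.** Take $r=2$, $g=0$ and $f=X^2-\delta$, where $\delta$ is a nonsquare modulo $p$. With the standard pairing on $\mathbb Z_q^9$, we obtain the primitive pair
$$\begin{aligned}
S&=\{(x_1,\ x_2,\ a_1,\ a_2,\ 2a_1x_1+a_2x_2,\ a_2x_1+2\delta a_1x_2,\ x_1^2,\ x_1x_2,\ x_2^2)\},\\
T&=\{(2b_1y_1+b_2y_2,\ b_2y_1+2b_3y_2,\ y_1^2+\delta y_2^2,\ y_1y_2,\ y_1,\ y_2,\ b_1,\ b_2,\ b_3)\},
\end{aligned}$$
where the $x_i,a_i,y_i,b_i$ range over $\mathbb Z_q$. The sizes are $q^4$ and $q^5$.

### 6.2 The case $q=2$

Let $K=\mathbb F_{2^r}$, $E=K\times K$ and $g=0$. Let $\mathcal A$ consist of the $\mathbb F_2$-bilinear forms $\sigma(x_1,x_2)$ on $K$, regarded as quadratic forms in $x=(x_1,x_2)\in E$. Then $\dim\mathcal A=r^2$, and
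$$B_\sigma(h,k)=\sigma(h_1,k_2)+\sigma(k_1,h_2).$$
We use the following subspace, familiar from Delsarte's rank-metric codes [12]:
$$\mathcal P_0=\{\lambda(x_1x_2)+\mu(x_1x_2^2):\lambda,\mu\in\mathrm{Hom}(K,\mathbb F_2)\}.$$
It has dimension at most $2r$.

We have $(h,k)\in Z(\mathcal P_0)$ exactly when $h_1k_2=k_1h_2$ and $h_1k_2^2=k_1h_2^2$. If $h_1k_2\ne0$, division gives $k_2=h_2$, and then $k_1=h_1$. Hence
$$Z(\mathcal P_0)=\{(h,k):h=k\ \text{ or }\ h_1k_2=k_1h_2=0\}.$$
Every $B_\sigma$ with $\sigma\in\mathcal A$ vanishes on this set. So any $\mathcal P,\mathcal Q$ between $\mathcal P_0$ and $\mathcal A$ satisfy (Q1). Condition (Q3) is trivial.

**(Q2).** Evaluating $B_\sigma(\cdot,k)+B_\rho(\cdot,h)=0$ at $(z,0)$ gives
$$\sigma(z,k_2)=\rho(z,h_2)\qquad\text{for all }z\in K.$$
If $h=k$, the choice $z=h_1$ gives $\sigma(k)=\rho(h)$, as required. Otherwise $h_1k_2=k_1h_2=0$. The choices $z=h_1$ and $z=k_1$ then give
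$$\rho(h)=\sigma(h_1,k_2)=0,\qquad \sigma(k)=\rho(k_1,h_2)=0.$$

**(Q4).** Take $k=(0,1)$ if $h_1\ne0$, and $k=(1,0)$ otherwise. Also $B_\sigma((x_1,0),(0,x_2))=\sigma(x_1,x_2)$, so $B_\sigma$ determines $\sigma$.

Thus Proposition 6 applies to any two spaces between $\mathcal P_0$ and $\mathcal A$. Choose them of dimensions $s-2r$ and $t-2r$, which lie between $2r$ and $r^2$. This proves Theorem B. ∎

### 6.3 Proof of Corollary C

Theorem B gives the ratio $1$, and it gives the ratio $p$ for every prime $p$. Exchanging the two sets inverts the ratio, and taking products multiplies ratios. This proves part 1.

For part 2, assume $s\le t=N-s$. The hypothesis gives $t\le N-1\le s^2/16-1$.

* If $q$ is odd, take $r=\lfloor s/2\rfloor$. Then $r(r+3)/2\ge(s-1)(s+5)/8\ge t$.
* If $q=2$, take $r=\lfloor s/4\rfloor$. Then $r(r+2)\ge(s-3)(s+5)/16\ge t$.

So Theorem B applies. Taking $s=\lceil4\sqrt N\rceil$ and letting $N\to\infty$ makes $\log|T|/\log|S|$ unbounded. ∎

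## 7. Proof of Theorem D

**Odd $p$.** Put $s=(N-j)/2$, $t=s+j$ and $r=\lfloor s/2\rfloor=N/4-O(1)$. For large $N$ we have $t\le r(r+3)/2$. Section 6.1 gives $p^{rp^r}$ primitive pairs, with distinct first sets and distinct second sets. By Lemma 2(b), at least $\frac12p^{\,rp^r-N(N+1)}$ of them are pairwise inequivalent. This gives the claim.

**The case $p=2$.** Apply Section 6.2 with $r=1$ and $\mathcal P=\mathcal Q=\mathcal A$. With the standard pairing on $\mathbb Z_2^6$, this gives the primitive pair
$$S=\{(x_1,x_2,\sigma,\sigma x_2,\sigma x_1,x_1x_2)\},\qquad T=\{(\rho y_2,\rho y_1,y_1y_2,y_1,y_2,\rho)\}.$$
Let $u$ be the sixth unit vector and $v$ the third. Then $\langle u,v\rangle=1$. For $i=0,1$, the part $S_i$ is given by $\sigma=i$ and the part $T_i$ by $\rho=i$.

Let $x\mapsto\bar x$ delete the third and sixth coordinates. It maps $S_i$ bijectively onto the plane
$$H_i=\{(x_1,x_2,ix_2,ix_1)\}\subset\mathbb Z_2^4,$$
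and it maps $T_i$ bijectively onto $H_i^\perp$. So, for even $x$, both sides of (4) equal $1/4$ if $\bar x\in H_i$ and vanish otherwise. Thus $(u,v)$ is admissible. Also $S_i+u\ne S_i$ and $T_i+v\ne T_i$, because $S$ and $T$ are graphs.

For each permutation $\pi$ of $\mathbb Z_2^k$, the function $(x,y)\mapsto\pi(x)\cdot y$ is real bent on $\mathbb Z_2^{2k}$. This follows by summing first over $y$, as in Lemma 4. Proposition 3 therefore gives $((2^k)!)^2$ primitive pairs of equal sizes in $\mathbb Z_2^{6+4k}$, with distinct first sets and distinct second sets.

Now fix $r$ with $4r+1+j\le r(r+2)$. Theorem B, with $s=4r$ or $s=4r+1$, gives a primitive pair of ratio $2^j$ in $\mathbb Z_2^{N_0}$ for both $N_0=8r+j$ and $N_0=8r+j+2$.

Every large $N\equiv j\pmod2$ can be written as $N_0+6+4k$ with one of these two values of $N_0$, and then $k=N/4-O(1)$. Take the product of the fixed pair in $\mathbb Z_2^{N_0}$ with each of the pairs in $\mathbb Z_2^{6+4k}$. By Lemma 2(b), this gives at least
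$$((2^k)!)^2\big/2^{N(N+1)+1}$$
pairwise inequivalent primitive pairs of ratio $2^j$. Stirling's formula completes the proof. ∎

## 8. Remaining questions

Theorem A places $\log_2\log_2\mathcal N(m)$ between $(1+o(1))m$ and $(2+o(1))m$. We have not determined the constant.

A primitive set in $\mathbb Z_p^N$ has at least $N+1$ elements. Corollary C gives primitive pairs whose smaller set has $p^{O(\sqrt N)}$ elements. We do not know the true minimum.
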